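\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CK{\mathcal{K}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand\gauge[1]{\left\| #1 \right\|}
\newcommand\op[2]{#1 \vert #2}
\newcommand\jel{\mathcal{E}_J}

\title[$k$-Ellipsoids and Small John Asymmetry]{Sharp Volume Bounds for $k$-Ellipsoids in Convex Bodies of Small John Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{John ellipsoid, $k$-Ellipsoid, John decomposition, John asymmetry, Diameter}
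\subjclass[2020]{Primary 52A40; Secondary 52A38}

\begin{document}

\begin{abstract}
We study the largest volume of a $k$-dimensional ellipsoid contained in an $n$-dimensional convex body in John position with prescribed John asymmetry $s$. Brandenberg and Grundbacher determined this volume for $s \notin (1,1+\frac{2}{n})$ and in the plane, and they conjectured its value in the other cases. We show that the conjectured value is too small for all $n \geq 3$, $1 \leq k < n$, and $s \in (1,1+\frac{2}{n})$. We determine the correct value and all extremal ellipsoids for every pair $(n,k) \neq (3,2)$, which completes the solution of the problem in all dimensions $n \geq 4$. For $k = n-1$, the extremal ellipsoids change from balls to proper ellipsoids of revolution at an explicit value of $s$. For $(n,k) = (3,2)$, our upper and lower bounds differ by less than $1.5$ percent.
\end{abstract}

\maketitle

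\section{Introduction and Notation}

Many inequalities in convex geometry come with two sharp constants, one for centrally symmetric bodies and one for general bodies. John's theorem on the approximation by ellipsoids \cite{Jo} is a classical instance. A measure of asymmetry can often connect the two constants, as was done for John's theorem in \cite{BeFr,BrKo} and more recently in \cite{BGG,XiFr}. One then asks for the best constant at every value of the asymmetry. We take up this question for the volume of lower dimensional ellipsoids inside a convex body.

Let $\CK^n$ be the family of \emph{convex bodies} in $\R^n$, that is, of full-dimensional compact convex sets. We write $\gauge{\cdot}$ for the Euclidean norm, $\B^n$ for its unit ball, $\vol_k$ for the $k$-dimensional volume, and $[n] \coloneqq \{1,\ldots,n\}$. The \emph{John ellipsoid} $\jel(K)$ is the ellipsoid of largest volume in $K \in \CK^n$, and $K$ is in \emph{John position} if $\jel(K) = \B^n$. The \emph{John asymmetry} of a body in this position is
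\[
    s_J(K) \coloneqq \min \{ s \geq 0 : K \subset -sK \} \in [1,n].
\]

Ball \cite{Ball} proved that no $k$-ellipsoid in a body in John position has larger volume than the inball of a $k$-face of the regular simplex in this position. Ivanov \cite{Iv} found the sharp bound for ellipsoids in cubes. Both results are contained in the following one by Brandenberg and Grundbacher \cite[Theorem~1.4]{BrGr}.

\begin{proposition} \label{prop:BG}
If $k \in [n-1]$ and $E$ is a $k$-ellipsoid contained in a body $K \in \CK^n$ in John position with $s_J(K) = s$, then
\[
    \vol_k(E) \leq \vol_k \left( \sqrt{\frac{n}{k} \min \left\{ \frac{s+1}{2}, \frac{n+1}{k+1} \right\}} \, \B^k \right).
\]
For given $s \in [1,n]$, this bound is attained if and only if $s \notin (1,1+\frac{2}{n})$.
\end{proposition}

For $s \in (1,1+\frac{2}{n})$, the bodies in \cite[Example~3.9]{BrGr} contain $k$-balls of radius $\sqrt{\mu_{n,k}(s)/k}$, where $\mu_{n,k}(s)$ is the larger solution $\mu$ of
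\begin{equation} \label{eq:mu}
    k (2\mu - n(s+1))^2 = \mu \left( n^2 (s-1)^2 - 4(\mu-n) \right)
\end{equation}
(see \cite[Appendix~B]{BrGr}). Like the extremal balls for Proposition~\ref{prop:BG}, they are perpendicular to the line through the origin and their center. Brandenberg and Grundbacher conjectured that these balls have maximal volume, and they proved this for $n=2$ \cite[Theorem~1.5]{BrGr}. We are not aware of further results on this range of $s$.

It turns out that for $n \geq 3$ one gains volume by tilting the ellipsoid. Given $s \in (1,1+\frac{2}{n})$, we abbreviate throughout
\[
    \delta \coloneqq \frac{s-1}{2}, \qquad R \coloneqq 1+\delta, \qquad \theta \coloneqq n\delta \in (0,1), \qquad \eta \coloneqq 1-\theta,
\]
and we define the threshold
\[
    s_n \coloneqq 1 + \frac{2(n-3)}{n^2-n+2} < 1 + \frac{2}{n}.
\]
The orthogonal projection of $x$ onto a linear subspace $V$ is denoted by $\op{x}{V}$. Our first result is proved in Section~\ref{sec:small}.

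\begin{theorem} \label{thm:small}
Let $k \in [n-1]$ and let $K \in \CK^n$ be in John position with $s = s_J(K) \in (1,1+\frac{2}{n})$. Every $k$-ellipsoid $E \subset K$ satisfies
\[
    \vol_k(E) \leq \vol_k(r \B^k), \qquad \text{where } r \coloneqq \sqrt{\frac{n}{k} \left( 1 + \frac{n(s-1)^2}{4} \right)}.
\]
If $E$ has center $c$ and is parallel to the linear $k$-space $V$, then equality holds if and only if
\begin{enumerate}[(i)]
\item $E$ is a $k$-ball of radius $r$, and
\item $\gauge{c} = \theta$ and $\gauge{\op{c}{V}} = \theta\eta/r$.
\end{enumerate}
The bound is attained for every $s \in (1,1+\frac{2}{n})$ if $k \leq n-2$, and for every $s \in (1,s_n]$ if $k = n-1$.
\end{theorem}

For instance, the case $k=1$ shows for all $n \geq 3$ and $s \in (1,1+\frac{2}{n})$ that the largest diameter of a body in John position with John asymmetry $s$ is $\sqrt{4n + n^2(s-1)^2}$.

For $k=n-1$ and $s > s_n$, the bound changes, and the extremal ellipsoids are no longer balls. Define
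\begin{equation} \label{eq:ab}
    a \coloneqq \eta^2 + \frac{(ns-1)^2}{n^2-1}
    \qquad \text{and} \qquad
    b \coloneqq \frac{n(ns-1)(n-s)}{(n^2-1)(n-2)}.
\end{equation}
We have $a < b$ for $s \in (s_n,1+\frac{2}{n})$, while $a = b$ at both ends of this interval. Section~\ref{sec:hyper} contains the proof of our second result.

\begin{theorem} \label{thm:hyper}
Let $n \geq 4$ and let $K \in \CK^n$ be in John position with $s = s_J(K) \in (s_n,1+\frac{2}{n})$. Every $(n-1)$-ellipsoid $E \subset K$ satisfies
\[
    \vol_{n-1}(E) \leq \sqrt{a b^{n-2}} \, \vol_{n-1}(\B^{n-1}).
\]
With $c$ and $V$ as before, equality holds if and only if
\begin{enumerate}[(i)]
\item $E$ has one semi-axis of length $\sqrt{a}$ and $n-2$ of length $\sqrt{b}$, and
\item $\gauge{c} = \theta$, and $\op{c}{V}$ is parallel to the short axis and has norm $\theta\eta/\sqrt{a}$.
\end{enumerate}
For every such $s$, the bound is attained in $K = T \cap (-sT)$, where $T$ is a regular simplex in John position.
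\end{theorem}

Together with the results of \cite{BrGr}, the two theorems give the sharp bound for all $n$, $k$, and $s$, with the single exception of $(n,k) = (3,2)$ and $s \in (1,\frac{5}{3})$. We do not determine the exact value there. Section~\ref{sec:three} locates it up to a factor of $\sqrt{35}/6 > 0.986$ and shows that Theorem~\ref{thm:hyper} is false for $n=3$. The lower bound suffices to disprove the conjecture from \cite{BrGr} in every case that was open.

\begin{corollary} \label{cor:conj}
For all $n \geq 3$, $k \in [n-1]$, and $s \in (1,1+\frac{2}{n})$, some $K \in \CK^n$ in John position with $s_J(K) = s$ contains a $k$-ellipsoid of larger volume than the $k$-ball of radius $\sqrt{\mu_{n,k}(s)/k}$.
\end{corollary}

We end the introduction with further notation and John's criterion. The \emph{support function} of a compact set $X$ is $h_X(u) \coloneqq \max \{ u^T x : x \in X \}$. For a matrix, $\gauge{\cdot}$ denotes the Frobenius norm and $\tr$ the trace. We put $t_- \coloneqq \max\{-t,0\}$. A \emph{John decomposition} is a finite set $U$ of unit vectors with weights $\lambda_u > 0$ such that, with the shorthand $\int f \coloneqq \sum_{u \in U} \lambda_u f(u)$,
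\[
    \int u = 0 \qquad \text{and} \qquad \int u u^T = I_n.
\]
Taking traces gives $\int 1 = n$. The criterion reads as follows \cite{Jo,Ball}.

\begin{proposition} \label{prop:john}
A body $K \in \CK^n$ is in John position if and only if $\B^n \subset K$ and there is a John decomposition $U \subset \bd(K)$.
\end{proposition}

\section{Maximal Ellipsoids for Small Asymmetry}
\label{sec:small}

We first prove the inequality in Theorem~\ref{thm:small} with its equality case and then construct bodies that attain it.

The following setting is used in this section and the next. Let $K$ be in John position with $s = s_J(K) \in (1,1+\frac{2}{n})$, and let $U \subset \bd(K)$ be a John decomposition. Write the $k$-ellipsoid $E \subset K$ as $E = c + A\B^n$ with $A$ symmetric, positive semidefinite, and of rank $k$. The non-zero eigenvalues $\alpha_1 \leq \ldots \leq \alpha_k$ of $S \coloneqq A^2$ are the squared semi-axes of $E$. Let $c = \gamma w$ with $\gamma \geq 0$ and $\gauge{w} = 1$, and set
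\[
    \sigma \coloneqq w^T S w, \qquad \varepsilon \coloneqq n + \theta^2 - \tr S.
\]
We work with four functions of $u \in U$, namely
\[
    z \coloneqq w^T u, \quad
    L \coloneqq \delta + \gamma z, \quad
    \Delta \coloneqq (1-\gamma z)^2 - u^T S u, \quad
    e \coloneqq (\theta+\gamma) L (1-z) + \Delta.
\]
Since $h_E(u) \leq 1$ and $h_E(-u) \leq s$, and since $1 - \gamma z = R - L$ and $s + \gamma z = R + L$, we have
\begin{equation} \label{eq:pointwise}
    \gauge{Au} \leq R - |L| \qquad \text{and hence} \qquad \Delta \geq 4 R L_-.
\end{equation}
The definition of a John decomposition gives
\begin{equation} \label{eq:moments}
    \int L = \theta, \quad \int L u = c, \quad \int L(1-z) = \theta - \gamma, \quad \int \Delta = n + \gamma^2 - \tr S.
\end{equation}
In particular, $\int e = \varepsilon$.

The estimate $\int \Delta \geq 0$ is the one used by Ball \cite{Ball}, and the proof of (i) below repeats the one added in \cite[Lemma~3.4]{BrGr}. The new ingredient is the term $L(1-z)$, which exploits that $U$ lies on the unit sphere.

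\begin{lemma} \label{lem:trace}
In the above setting, $\varepsilon \geq 0$. More precisely:
\begin{enumerate}[(i)]
\item If $\gamma \geq 1$, then $\varepsilon \geq \eta^2$.
\item If $\gamma < 1$, then $e \geq (2R-\theta-\gamma) L_- (1-z)$ on $U$, and $2R - \theta - \gamma \geq \frac{2}{n}$.
\item If $\varepsilon = 0$, then $\gamma = \theta$ and $\sigma = \eta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:pointwise}, $\tr S = \int \gauge{Au}^2 \leq \int (R^2 - L^2) = n + 2\theta - \gamma^2$. Thus $\varepsilon \geq \eta^2 + \gamma^2 - 1$, which gives (i).

The first claim in (ii) is clear where $L \geq 0$. Where $L < 0$, it follows from $\Delta \geq 4RL_- \geq 2R L_-(1-z)$. Moreover, $2R - \theta - \gamma > 1 - (n-2)\delta \geq \frac{2}{n}$. Parts (i) and (ii) together yield $\varepsilon \geq 0$.

If $\varepsilon = 0$, then $\gamma < 1$ and $e$ vanishes on $U$. As $L < 0$ implies $z < 0$, part (ii) shows that $L \geq 0$ on $U$. Consequently, $\Delta$ and $L(1-z)$ both vanish, and $\gamma = \theta$ by \eqref{eq:moments}. Since $\int L > 0$, some $u \in U$ has $z = 1$. Hence $w \in U$, and $\Delta(w) = 0$ means $\sigma = \eta^2$.
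\end{proof}

The lemma and the arithmetic-geometric mean inequality give
\[
    \left( \frac{\vol_k(E)}{\vol_k(\B^k)} \right)^{2/k} \leq \frac{\tr S}{k} \leq \frac{n+\theta^2}{k} = r^2.
\]
In the case of equality, $E$ is a ball of radius $r$ and $\varepsilon = 0$, so $\gauge{c} = \theta$ and $r \gauge{\op{w}{V}} = \sqrt{\sigma} = \eta$. Only the tightness in Theorem~\ref{thm:small} remains to be shown. All of our examples rely on the next lemma.

\begin{lemma} \label{lem:construction}
Let $U$ be a John decomposition and $P \coloneqq \{ x \in \R^n : u^T x \leq 1 \text{ for all } u \in U \}$. Let $E$ be a $k$-ellipsoid with center $c$ such that $h_E(u) = 1$ for all $u \in U$ and $\min_{u \in U} c^T u = -\delta$. Then $K \coloneqq P \cap (-sP)$ is in John position, contains $E$, and has $s_J(K) = s$.
\end{lemma}
\begin{proof}
The body $K$ is in John position by Proposition~\ref{prop:john}, and $K \subset -sK$ by its definition. For $u \in U$, we have $h_E(-u) = 1 - 2c^T u \leq s$, so $E \subset K$. Equality holds for some $u$, and then $h_K(-u) \geq s = s \, h_K(u)$. Thus $s_J(K) = s$.
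\end{proof}

\begin{example} \label{ex:ball}
Let $n \geq 3$ and $s \in (1,1+\frac{2}{n})$. Assume that $k \in [n-2]$, or that $k = n-1$ and $s \leq s_n$. For an orthonormal basis $v^1, \ldots, v^n$, put $V \coloneqq \lin\{v^1, \ldots, v^k\}$ and
\[
    x \coloneqq \frac{\eta}{r}, \qquad y \coloneqq \sqrt{1-x^2}, \qquad w \coloneqq x v^1 + y v^n.
\]
Then $E \coloneqq \theta w + r (\B^n \cap V)$ lies in a body $K$ in John position with $s_J(K) = s$.
\end{example}
\begin{proof}
Note that $0 < x < 1$. Define $X > x$ and $Y > y$ by
\[
    X^2 = x^2 + (n+1)(k-1+y^2), \qquad Y^2 = y^2 + (n+1)(n-k-1+x^2).
\]
Then $X^2 + Y^2 = n^2$ and $rX = nR = n+1-\eta$. The numbers $\zeta$ with $|y\zeta - x| \leq X$ and $|x\zeta + y| \leq Y$ form the interval $[-\zeta_1,\zeta_2]$, where
\[
    \zeta_1 = \min \left\{ \frac{X-x}{y}, \frac{Y+y}{x} \right\}, \qquad
    \zeta_2 = \min \left\{ \frac{X+x}{y}, \frac{Y-y}{x} \right\}.
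\]
We claim that $\zeta_1 \zeta_2 \geq n+1$. As $X^2 - x^2 \geq (n+1) y^2$ and $Y^2 - y^2 \geq (n+1) x^2$, it suffices to show $(\frac{X}{x} - 1)(\frac{Y}{y} - 1) \geq n+1$. After inserting $\frac{X}{x} - 1 = \frac{n+1-2\eta}{\eta}$, solving for $\frac{Y}{y}$, and squaring, this becomes
\begin{equation} \label{eq:ball_cond}
    \frac{(n-k-1) r^2 + \eta^2}{r^2 - \eta^2} \geq \frac{\eta \, (2(n+1) + (n-3)\eta)}{(n+1-2\eta)^2}.
\end{equation}
For $n \geq 4$, the right-hand side is at most $\frac{3n-1}{(n-1)^2} \eta \leq \frac{11}{9}\eta$. The left-hand side is at least $2$ if $k \leq n-3$. If $k = n-2$, then $r^2 \leq \frac{5}{2}$, so it is at least $1 + \frac{4}{5}\eta^2 \geq \frac{9}{5}\eta$. For $(n,k) = (3,1)$, inequality \eqref{eq:ball_cond} reads $(2-\eta+\eta^2)(2-\eta) \geq 2\eta$, which holds since $2 - \eta + \eta^2 \geq 2\eta$. Finally, for $k = n-1$, clearing denominators turns \eqref{eq:ball_cond} into
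\[
    \left( (n^2-n+2)\eta - 2(n+1) \right) \left( n + 1 - 2\eta + \eta^2 \right) \geq 0,
\]
which is equivalent to $s \leq s_n$. This proves the claim.

Let $\zeta$ be the random variable with mean zero and values $-\zeta_1$ and $\frac{n+1}{\zeta_1} \leq \zeta_2$. Its variance is $n+1$. Let $v'$ and $v''$ be uniformly distributed on $\{\pm v^2, \ldots, \pm v^k\}$ and $\{\pm v^{k+1}, \ldots, \pm v^{n-1}\}$, with $\zeta, v', v''$ independent. Define a random vector $u$ by
\[
    n u = (y\zeta - x) v^1 - (x\zeta + y) v^n + \sqrt{X^2 - (y\zeta-x)^2} \, v' + \sqrt{Y^2 - (x\zeta+y)^2} \, v''.
\]
The radicands are non-negative with means $(n+1)(k-1)$ and $(n+1)(n-k-1)$. Hence, if the range of $v'$ or $v''$ is empty, then its coefficient vanishes and we omit the term. We obtain
\[
    \gauge{u} = 1, \qquad w^T u = -\frac{1}{n}, \qquad r \gauge{\op{u}{V}} = \frac{rX}{n} = R,
\]
and $nu + w$ has mean zero and covariance matrix $(n+1)(I_n - ww^T)$. Give $w$ the weight $\frac{n}{n+1}$, and give each value of $u$ its probability times $\frac{n^2}{n+1}$. This is a John decomposition. Since $h_E(w) = \theta + \eta = 1$ and $h_E(u) = -\delta + R = 1$, Lemma~\ref{lem:construction} applies.
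\end{proof}

\section{The Hyperplane Case}
\label{sec:hyper}

We now prove Theorem~\ref{thm:hyper}. The idea is to bound the distance between $(\alpha_1, \ldots, \alpha_{n-1})$ and $(a,b,\ldots,b)$ from both sides. A large volume forces this distance to be small, whereas an estimate for the third moments of John decompositions forces it to be large. The two bounds are compatible only if the distance is zero.

Let $n \geq 3$, $s \in (s_n,1+\frac{2}{n})$, and
\begin{gather*}
    m \coloneqq n-1, \qquad
    \nu \coloneqq \frac{4}{(n+1)(n-2)}, \qquad
    \eta_n \coloneqq \frac{2(n+1)}{n^2-n+2}, \\
    h \coloneqq \frac{m\eta}{2R}, \qquad
    D \coloneqq b-a, \qquad
    \bar\alpha \coloneqq \frac{n+\theta^2}{m}.
\end{gather*}
The assumption on $s$ means $0 < \eta < \eta_n$, or equivalently $0 < h < 1$. The following identities are obtained by inserting $ns - 1 = nR - \eta = n+1-2\eta$ and $n - s = (n-2)R + \eta$ into \eqref{eq:ab}:
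\begin{gather}
    a = \frac{n}{n+1} \left( \eta^2 + R^2 + \frac{(R-\eta)^2}{m} \right) = R^2 + \frac{(n\eta - R)^2}{n^2-1}, \qquad a + (n-2) b = m \bar\alpha, \label{eq:id1} \\
    D = \frac{2\eta}{n-2} \left( 1 - \frac{\eta}{\eta_n} \right) = \frac{n\nu}{m} R^2 h(1-h) = \frac{\nu}{2} \eta (n+1-2\eta) - \eta^2. \label{eq:id2}
\end{gather}
With $2 + \nu = \frac{nm\nu}{2}$, the last two expressions for $D$ give
\begin{equation} \label{eq:id3}
    2D + (2+\nu)\eta^2 = \frac{2D}{1-h}, \qquad \frac{m-1}{m} (D+\eta^2)^2 = \nu \eta^2 (a - \eta^2).
\end{equation}

Up to and including Lemma~\ref{lem:lower}, we use the setting of Section~\ref{sec:small} with $k = m$ and assume that
\begin{equation} \label{eq:assumption}
    n \geq 4 \qquad \text{and} \qquad \alpha_1 \cdots \alpha_m \geq a b^{m-1}.
\end{equation}
Then $\eta < \frac{5}{7}$ and $\nu \leq \frac{2}{5}$. We put
\[
    d \coloneqq (\alpha_1 - a, \alpha_2 - b, \ldots, \alpha_m - b), \qquad g \coloneqq \min\{\gamma,\theta\}, \qquad \rho \coloneqq \frac{\varepsilon}{g^2}.
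\]
The entries of $d$ sum to $-\varepsilon$. The first lemma shows that $\rho$ is well-defined and small, and it gives the upper bound on $\gauge{d}$.

\begin{lemma} \label{lem:upper}
Under assumption \eqref{eq:assumption}, we have
\begin{enumerate}[(i)]
\item $\gamma < 1$, $g^2 \geq 0.976 \, \theta^2$, $g \geq 0.28$, and $\rho \leq \frac{1}{10n}$,
\item $\alpha_m \leq b + D \leq 2$ and $\alpha_1 \geq a$, and
\item $d = 0$ or $\gauge{d}^2 < \frac{2}{1-h} (D d_1 - a \varepsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For numbers that are all at least $a$, the arithmetic mean exceeds the geometric mean by at most $\frac{1}{2a}$ times their variance \cite{CaFi}. Applying this to $a,b,\ldots,b$ and using $\tr S \geq m (ab^{m-1})^{1/m}$, we find
\[
    \varepsilon \leq \frac{n-2}{n-1} \cdot \frac{D^2}{2a}.
\]
Since $D \leq \eta$ and $a \geq 1$, it follows that $\varepsilon < \eta^2$, so $\gamma < 1$ by Lemma~\ref{lem:trace}. Next, \eqref{eq:id2} and the quadratic inequality $\eta(1 - 1.4\eta) \leq 0.304 (1-\eta)$ show $D \leq \frac{0.608}{n-2} \theta$. For $n=4$, we have $a = \frac{25 - 20\eta + 19\eta^2}{15} \geq \frac{25}{19}$. Using $a \geq 1$ for $n \geq 5$, we get in all cases
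\[
    \varepsilon \leq \frac{0.185 \, \theta^2}{(n-1)(n-2)a} \leq \frac{0.094}{n} \theta^2.
\]
Now (i) follows from $\theta^2 - \gamma^2 = \varepsilon - \int \Delta \leq \varepsilon$ and $\theta > \frac{2}{7}$.

By \eqref{eq:id2}, $D \leq \frac{\eta_n}{2(n-2)} \leq \frac{5}{28}$, so $b + D = \bar\alpha + \frac{n}{m} D \leq \frac{5}{3} + \frac{5}{21} < 2$. Let $x \coloneqq \frac{D}{b} < \frac{1}{n-2}$ and suppose that $\alpha_m = (1+t) b$ with $t \geq x$. The other $\alpha_j$ then sum to at most $(n-2-x-t) b$. Hence
\begin{align*}
    \sum_{j \in [m]} \log \frac{\alpha_j}{b}
    & \leq \log(1+t) + (n-2) \log \left( 1 - \frac{x+t}{n-2} \right) \\
    & \leq \log(1+t) - t - x - \frac{(x+t)^2}{2(n-2)}
    \leq \log(1+x) - 2x - \frac{2x^2}{n-2}.
\end{align*}
As $\log \frac{1+x}{1-x} \leq 2x + 2x^3$ for $0 \leq x \leq \frac{1}{2}$, this is less than $\log(1-x) = \log \frac{a}{b}$, contrary to \eqref{eq:assumption}. Thus $\alpha_m \leq b+D$. Together with $\alpha_1 \leq \bar\alpha \leq b$, this gives $d_j \leq D$ for all $j$.

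Differentiation shows that $\log(1+t) \leq t - \frac{t^2}{2(1+2t/3)}$ for all $t > -1$. We apply this to $t = \frac{d_1}{a}$ and to $t = \frac{d_j}{b}$ for $j \geq 2$. By \eqref{eq:assumption}, the sum of these inequalities yields
\[
    0 \leq \frac{d_1}{a} - \frac{d_1 + \varepsilon}{b} - \frac{\gauge{d}^2}{2b(b + \frac{2}{3}D)},
    \qquad \text{i.e.,} \qquad
    \gauge{d}^2 \leq 2 \left( 1 + \frac{5D}{3a} \right) (D d_1 - a\varepsilon).
\]
In particular, $d_1 \geq 0$, which completes (ii). Finally, \eqref{eq:id2} and $a \geq R^2$ give $D \leq \frac{8}{15} a h$. Therefore $1 + \frac{5D}{3a} < 1 + h < \frac{1}{1-h}$, and (iii) follows.
\end{proof}

Next, we need a quantitative form of Lemma~\ref{lem:trace}~(iii).

\begin{lemma} \label{lem:sigma}
Under assumption \eqref{eq:assumption}, both $\sigma - \eta^2$ and $\sigma - (1-\gamma)^2$ lie in $[-2\rho,\rho]$.
\end{lemma}
\begin{proof}
By \eqref{eq:pointwise} and \eqref{eq:moments},
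\[
    \gamma \sqrt{\sigma} = \gauge{\int L A u} \leq \int |L| (R - |L|) = \gamma(1-\gamma) + \int \left( L(1-z) + 2R L_- \right).
\]
Since $\theta + \gamma \leq 2$, the last integrand is at most $\frac{e}{\theta+\gamma}$. Thus $\sqrt{\sigma} \leq 1 - \gamma + \frac{\rho}{2}$. From $\theta^2 - \gamma^2 \leq \varepsilon$ we get $\theta - \gamma \leq \frac{\theta\rho}{2}$, so also $\sqrt{\sigma} \leq \eta + \frac{1+\theta}{2}\rho$. Squaring and using $\rho \leq g^2$ gives both upper bounds.

For the lower bounds, write $\varepsilon = \varepsilon_1 + \varepsilon_2$, where $\varepsilon_1$ and $\varepsilon_2$ are the contributions of $\{L \geq 0\}$ and $\{L < 0\}$ to $\int e$. As $\gamma - \theta \leq \int L_-(1-z)$, Lemma~\ref{lem:trace}~(ii) shows
\begin{equation} \label{eq:eta_gamma}
    \eta^2 - (1-\gamma)^2 = (\gamma - \theta)(2 - \theta - \gamma) \leq \varepsilon_2.
\end{equation}
It therefore suffices to prove $(1-\gamma)^2 - \sigma \leq (2\varepsilon_1 + \varepsilon_2)/g^2$, for which we may assume $\sqrt{\sigma} < 1-\gamma$. Consider the function
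\begin{align*}
    \Xi & \coloneqq \Delta + \gauge{A(u-w)}^2 - \gamma^2 (1-z)^2 \\
    & = 2(1-\gamma)(R-L) - (1-\gamma)^2 - 2 w^T S u + \sigma.
\end{align*}
Where $L < 0$, the second expression and $w^T S u \leq R\sqrt{\sigma}$ give
\[
    \Xi \geq (R - \sqrt{\sigma})^2 - (R - 1 + \gamma)^2 \geq 0.
\]
Where $L \geq 0$, the first expression, $L \leq R \leq 2$, and $\alpha_m \leq 2$ give $L \Xi \leq 2\Delta + 4L(1-z) \leq \frac{2}{g} e$. Computing $\int L\Xi$ from \eqref{eq:moments}, we arrive at
\[
    \theta \left( (1-\gamma)^2 - \sigma \right) - 2(\gamma - \theta) \left( \gamma(1-\gamma) + \sigma \right) = \int L \Xi \leq \frac{2\varepsilon_1}{g}.
\]
The subtracted term is non-positive if $\gamma \leq \theta$. Otherwise, it is at most $2(\gamma-\theta)(1-\gamma)$, which is at most $\varepsilon_2$ by \eqref{eq:eta_gamma}. The required bound follows.
\end{proof}

We turn to the third moments. Let $\Pi \coloneqq I_n - ww^T$ and
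\[
    \ell \coloneqq \Pi S w, \qquad \beta \coloneqq \frac{\tr S - \sigma}{m}, \qquad B \coloneqq \Pi S \Pi - \beta \Pi.
\]
The vector $\ell$ measures the tilt of $E$, and $B$ is the traceless part of $S$ on $w^\perp$. The next lemma says that a tilt forces $B$ to be large. Its proof extends the John decomposition by a constant coordinate, a device known from \cite{BallRev}.

\begin{lemma} \label{lem:third}
Under assumption \eqref{eq:assumption}, with $c_1 \coloneqq \frac{9}{4} n\nu$ and $c_2 \coloneqq \frac{45}{64} n\nu$, we have
\[
    \gauge{B}^2 \geq (\nu - c_1 \rho) \gauge{\ell}^2 - c_2 \varepsilon.
\]
\end{lemma}
\begin{proof}
Let $p \coloneqq \ell^T u$ and $N \coloneqq \int p \, uu^T$. The coordinate functions $u_1, \ldots, u_n$ and the constant $1/\sqrt{n}$ are orthonormal with respect to $\int$. We apply Bessel's inequality to the functions $p u_j$ and sum over $j \in [n]$. This gives
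\[
    \gauge{N}^2 + \frac{\gauge{\ell}^2}{n} \leq \int p^2 \gauge{u}^2 = \gauge{\ell}^2.
\]
For $X \coloneqq B - \frac{\nu}{2} (w\ell^T + \ell w^T)$, it follows that
\begin{equation} \label{eq:square}
    0 \leq \gauge{X - \frac{n\nu}{2} N}^2 \leq \gauge{B}^2 + \frac{n^2-n+2}{4} \nu^2 \gauge{\ell}^2 - n\nu \int p \, u^T X u.
\end{equation}
With $\omega \coloneqq (\beta - \sigma + \gamma^2)/\gamma$, the definition of $\Delta$ yields
\[
    u^T X u = 1 - \beta - 2\gamma z + \gamma\omega z^2 - (2+\nu) z p - \Delta.
\]
Moreover, $\int p = \int zp = 0$, and therefore
\[
    \int L(1-z) p = -\gamma \int z^2 p, \qquad
    \int L \left( p^2 - \frac{1-z}{n} \gauge{\ell}^2 \right) = \gamma \int z p^2 + \frac{\gamma}{n} \gauge{\ell}^2.
\]
Hence $-\int p \, u^T X u = \int F - \frac{2+\nu}{n} \gauge{\ell}^2$, where
\[
    F \coloneqq \frac{2+\nu}{\gamma} L \left( p^2 - \frac{1-z}{n} \gauge{\ell}^2 \right) + p \left( \omega L (1-z) + \Delta \right).
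\]
By the definition of $\nu$, inequality \eqref{eq:square} becomes $\gauge{B}^2 \geq \nu \gauge{\ell}^2 - n\nu \int F$. With $x \coloneqq \gauge{\ell}/g$, it now suffices to prove the pointwise bound
\begin{equation} \label{eq:F}
    F \leq \left( \frac{9}{4} x^2 + \frac{45}{64} \right) e.
\end{equation}

We first locate $\omega$. By \eqref{eq:moments},
\[
    m\gamma(\omega - 2) = 2\gamma + n \left( (1-\gamma)^2 - \sigma \right) - \int \Delta.
\]
Lemma~\ref{lem:trace}~(ii) shows $0 \leq \int \Delta \leq \varepsilon + 2 \int L_-(1-z) \leq (n+1)\rho$. Using Lemma~\ref{lem:sigma} and $(2n+1)\rho \leq \gamma$, we conclude that $0 \leq m\gamma(\omega-2) \leq 3\gamma$. Thus $2 \leq \omega \leq 2 + \frac{4}{n} \leq 3$.

Suppose that $L \geq 0$. We use $|p| \leq \gauge{\ell} \sqrt{1-z^2}$, the bounds $2+\nu \leq 2.4$ and $(2+\nu)\frac{m}{n} \leq 2$, and the Cauchy-Schwarz inequality for the unit vector $(z,\sqrt{1-z^2})$ to get
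\begin{align*}
    F & \leq L(1-z) \left( \frac{2+\nu}{\gamma} \gauge{\ell}^2 \left( \frac{m}{n} + z \right) + \omega \gauge{\ell} \sqrt{1-z^2} \right) + \gauge{\ell} \Delta \\
    & \leq g L(1-z) \left( 2x^2 + \sqrt{5.76 x^4 + 9x^2} \right) + x \Delta.
\end{align*}
The radicand equals $(2.5 x^2 + \frac{45}{32})^2 - (0.7 x^2 - \frac{45}{32})^2$, so the root is at most $2.5 x^2 + \frac{45}{32}$. Since $2g \leq \theta + \gamma$ and $x \leq x^2 + \frac{1}{4}$, we obtain \eqref{eq:F}.

Suppose that $L < 0$. Then $L_-(1-z) \leq \frac{n}{2} e$ by Lemma~\ref{lem:trace}~(ii), so the first summand of $F$ is at most $\frac{2+\nu}{2\gamma} \gauge{\ell}^2 e \leq 1.2 x^2 e$. For the second summand, write
\[
    \omega L(1-z) + \Delta = e - (\omega - \theta - \gamma) L_- (1-z).
\]
From $4R - \theta - \gamma \geq 3 - (n-4)\delta \geq 2 + \frac{4}{n} \geq \omega$ we get $0 \leq \omega - \theta - \gamma \leq 2(2R - \theta - \gamma)$. By Lemma~\ref{lem:trace}~(ii), the displayed quantity lies in $[-e,e]$. Thus $F \leq (1.2 x^2 + x) e$, which again implies \eqref{eq:F}.
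\end{proof}

To translate this into a lower bound on $\gauge{d}$, we use an elementary inequality. Its verification involves no geometry and is deferred to Appendix~\ref{app:technical}.

\begin{lemma} \label{lem:technical}
Let $n \geq 4$, $0 < \eta < \eta_n$, and $\kappa \coloneqq 1 - \frac{1}{m} + \nu$. If $a \leq \alpha \leq t \leq \bar\alpha$, $0 \leq \sigma \leq \eta^2 + \frac{1}{10n}$, and $\phi \coloneqq 2t - (2+\nu)\alpha + \kappa(\sigma + \eta^2)$, then
\[
    c_1 \sigma (\alpha - \sigma) + \max\{\phi, -2\phi\} \leq 0.976 \, \theta^2 \left( \frac{2a}{1-h} - c_2 \right),
\]
and the right-hand side is positive.
\end{lemma}

\begin{lemma} \label{lem:lower}
Under assumption \eqref{eq:assumption}, the number $\tau \coloneqq w^T (S^2 - \alpha_1 S) w \geq 0$ satisfies
\[
    \gauge{d}^2 \geq 2\tau + \frac{2}{1-h} (D d_1 - a\varepsilon).
\]
\end{lemma}
\begin{proof}
Consider the quadratic polynomial
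\[
    \Phi(y) \coloneqq (\alpha_1 - y)^2 + \sum_{j=2}^m \alpha_j^2 - \frac{(\tr S - y)^2}{m} - \nu y (\alpha_1 - y).
\]
We have $\gauge{\ell}^2 = \sigma(\alpha_1 - \sigma) + \tau$ and
\[
    \gauge{B}^2 = \gauge{S}^2 - \sigma^2 - 2\gauge{\ell}^2 - m\beta^2 = \Phi(\sigma) + \nu\sigma(\alpha_1 - \sigma) - 2\tau.
\]
Since $c_1 \rho \leq \nu$, Lemma~\ref{lem:third} therefore implies
\begin{equation} \label{eq:Phi}
    2\tau \leq \Phi(\sigma) + c_1 \rho \sigma (\alpha_1 - \sigma) + c_2 \varepsilon.
\end{equation}
The first three terms of $\Phi(y)$ add up to $m$ times the variance of $\alpha_1 - y, \alpha_2, \ldots, \alpha_m$. Subtracting $b$ from each of these numbers and using \eqref{eq:id3}, we obtain
\begin{align*}
    \Phi(\eta^2)
    & = \gauge{d}^2 - 2(D+\eta^2) d_1 + (D+\eta^2)^2 - \frac{(D + \eta^2 + \varepsilon)^2}{m} - \nu\eta^2 (a + d_1 - \eta^2) \\
    & \leq \gauge{d}^2 - \frac{2D}{1-h} d_1.
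\end{align*}
Furthermore, $\Phi(\sigma) - \Phi(\eta^2) = (\sigma - \eta^2) \phi$, with $\phi$ as in Lemma~\ref{lem:technical} for $\alpha = \alpha_1$ and $t = \frac{\tr S}{m}$. By Lemma~\ref{lem:sigma}, this difference is at most $\rho \max\{\phi,-2\phi\}$. The hypotheses of Lemma~\ref{lem:technical} hold by Lemmas~\ref{lem:upper} and~\ref{lem:sigma}, and $0.976 \, \theta^2 \rho \leq \varepsilon$. Thus \eqref{eq:Phi} gives
\[
    2\tau \leq \gauge{d}^2 - \frac{2D}{1-h} d_1 + \left( \frac{2a}{1-h} - c_2 \right) \varepsilon + c_2 \varepsilon,
\]
as claimed.
\end{proof}

Lemma~\ref{lem:upper}~(iii) and Lemma~\ref{lem:lower} show that \eqref{eq:assumption} forces $d = 0$. This proves the inequality in Theorem~\ref{thm:hyper} and condition (i) for equality. From $d=0$ we further get $\varepsilon = 0$ and $\tau = 0$. The latter means that $w$ is orthogonal to all long axes of $E$. Lemma~\ref{lem:trace}~(iii) now gives $\gauge{c} = \theta$ and $a \gauge{\op{w}{V}}^2 = \sigma = \eta^2$, which is condition (ii).

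The following example completes the proof of Theorem~\ref{thm:hyper}. Bodies of the same form, with different ellipsoids, are used in \cite[Example~3.5]{BrGr} for large asymmetry.

\begin{example} \label{ex:spheroid}
Let $n \geq 3$, $s \in (s_n,1+\frac{2}{n})$, and let $T$ be a regular simplex in John position. Then $K \coloneqq T \cap (-sT)$ is in John position, has $s_J(K) = s$, and contains an $(n-1)$-ellipsoid with squared semi-axes $a, b, \ldots, b$.
\end{example}
\begin{proof}
The outer unit normals $u^0, \ldots, u^n$ of $T$ have pairwise inner products $-\frac{1}{n}$ and form a John decomposition with weights $\frac{n}{n+1}$. Fix a unit vector $v \in \R^m$. Let $y^2, \ldots, y^n$ be the vertices of a regular simplex in $v^\perp$ with center $0$ and squared circumradius $R^2 - (\frac{R-\eta}{m})^2$. The vectors
\[
    x^0 \coloneqq \eta v, \qquad x^1 \coloneqq -Rv, \qquad x^i \coloneqq \frac{R-\eta}{m} v + y^i \quad (2 \leq i \leq n)
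\]
sum to zero, so there is $M \in \R^{m \times n}$ with $Mu^i = x^i$ for all $i$. For $E \coloneqq \theta u^0 + M^T \B^m$, we have $h_E(u^0) = \theta + \eta = 1$ and $h_E(u^i) = -\delta + R = 1$ for $i \in [n]$. Hence Lemma~\ref{lem:construction} applies.

The squared semi-axes of $E$ are the eigenvalues of $MM^T = \frac{n}{n+1} \sum_{i} x^i (x^i)^T$. This matrix has trace $\frac{n}{n+1}(\eta^2 + nR^2) = n + \theta^2$, has $v$ as an eigenvector, and acts on $v^\perp$ as a multiple of the identity. By \eqref{eq:id1}, its eigenvalues are $a, b, \ldots, b$.
\end{proof}

\section{Ellipses in Dimension Three}
\label{sec:three}

Let $(n,k) = (3,2)$ and $s \in (1,\frac{5}{3})$. Here $s_3 = 1$, $a + b = 3 + \theta^2$, and $b - a = 2\theta\eta$. By Example~\ref{ex:spheroid} and Theorem~\ref{thm:small}, the largest possible area lies between $\pi\sqrt{ab}$ and $\pi\frac{a+b}{2}$. As $\frac{b-a}{a+b} \leq \frac{1}{6}$, the ratio of these bounds is at least $\sqrt{35}/6$. We can now compare our examples with those of \cite{BrGr} in all cases.

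\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $\mu \coloneqq \mu_{n,k}(s)$ and $x \coloneqq n + \theta^2 - \mu$. Equation \eqref{eq:mu} reads $\mu x = k(\theta\eta + x)^2$, so $x > 0$. This settles the cases covered by Example~\ref{ex:ball}. In the range of Theorem~\ref{thm:hyper}, no ball is extremal. Finally, for $(n,k) = (3,2)$,
\[
    (a+b)^2 - \mu^2 > 2\mu x > 4\theta^2\eta^2 = (b-a)^2.
\]
Thus $\frac{\mu}{2} < \sqrt{ab}$, and Example~\ref{ex:spheroid} gives the claim.
\end{proof}

Our last example shows that the hypothesis $n \geq 4$ in Theorem~\ref{thm:hyper} is necessary. It adds a fifth vector to the John decomposition of the tetrahedron.

\begin{example} \label{ex:five}
For $n=3$ and every $s \in (1,\frac{11}{9})$, some $K \in \CK^3$ in John position with $s_J(K) = s$ contains an ellipse of area larger than $\pi\sqrt{ab}$.
\end{example}
\begin{proof}
Let $q \coloneqq 2\delta(1-\delta)$. For $t$ close to $t_0 \coloneqq 8\delta^2$, define
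\[
    a_t \coloneqq R^2 + \frac{(q-t)^2}{t}, \qquad b_t \coloneqq 3 + \delta^2 + t - a_t.
\]
Let $c = (x,y,0)$ be given by $\gauge{c}^2 = \delta^2 + t$, $\sqrt{a_t} \, x = \theta - \gauge{c}^2$, and $y > 0$, and put $E_t \coloneqq c + \diag(\sqrt{a_t},0,\sqrt{b_t}) \B^3$. In suitable coordinates, $E_{t_0}$ is the ellipse from Example~\ref{ex:spheroid}. Then $u^0$ and $u^1$ lie in the plane $u_3 = 0$, and $u^2$ and $u^3$ are mirror images in it. The derivative of $a_t b_t$ at $t_0$ is
\[
    b - (b-a) \frac{q^2}{t_0^2} = \frac{3(1-\delta^2)(9\delta - 1)}{8\delta} < 0.
\]
It thus suffices to show that Lemma~\ref{lem:construction} applies to $E_t$ for $t$ slightly below $t_0$.

On the plane $u_3 = 0$, consider the polynomials
\[
    f_1 \coloneqq \delta + c^T u, \quad f_2 \coloneqq 1 - c^T u - \sqrt{a_t} \, u_1, \quad Q \coloneqq (1 - c^T u)^2 - a_t u_1^2 - b_t (1 - \gauge{u}^2).
\]
The zeros of $Q$ on the line $f_2 = 0$ are the unit vectors on this line. For $t = t_0$, these are $p^0 = u^0$ and a point $p^3$ with $(p^0)^T p^3 = \frac{2}{1 + a - \eta^2} - 1 \in (-\frac{1}{3},1)$. Hence $f_1 > 0$ at both points. In particular, $Q$ does not vanish at the intersection of the two lines. Its zeros on the line $f_1 = 0$ are therefore precisely $p^1 = u^1$ and the projection $p^2$ of $u^2$, where $\gauge{p^2} < 1$. These four simple zeros depend continuously on $t$. The point $p^1$ remains a unit vector: the identity $t(a_t - R^2) = (\sqrt{a_t} \, x - \delta R)^2$ says that the point with $f_1 = 0$ and $u_1 = -R/\sqrt{a_t}$ has norm one, and so $Q$ vanishes there.

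No three of the $p^i$ are collinear, so $Q$ and $f_1 f_2$ span the polynomials of degree at most two that vanish at all of them. Let $\Lambda$ be the linear functional on polynomials of degree at most two that maps $1$ to $3$, both $u_1^2$ and $u_2^2$ to $1$, and the other monomials to $0$. Our definitions give $\Lambda(Q) = \Lambda(f_1 f_2) = 0$. Consequently, $\Lambda(f) = \sum_{i=0}^3 \lambda_i f(p^i)$ with weights that are continuous in $t$ and equal $\frac{3}{4}, \frac{3}{4}, \frac{3}{2}, 0$ at $t_0$. For $t < t_0$, the choice $f = f_1 \cdot (1 - u^T p^0)$ shows $\lambda_3 > 0$, because $\Lambda(f) = \theta - c^T p^0 \geq \theta - \gauge{c} > 0$.

Finally, replace $p^2$ by the two unit vectors of $\R^3$ that project to it, each with weight $\frac{\lambda_2}{2}$. The result is a John decomposition on which $h_{E_t} = 1$ and $\min c^T u = -\delta$, as required.
\end{proof}

The exact maximal area for $(n,k) = (3,2)$ and $s \in (1,\frac{5}{3})$ remains open.

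\appendix
\section{Technical Estimates}
\label{app:technical}

\begin{proof}[Proof of Lemma~\ref{lem:technical}]
Denote the right-hand side of the claimed inequality by $C$, and put
\[
    M_1 \coloneqq c_1 \sigma(\alpha - \sigma) + \phi, \qquad M_2 \coloneqq c_1 \sigma(\alpha - \sigma) - 2\phi.
\]
Since $c_1 \sigma \leq 3.6 \cdot 0.54 < 2$, the term $M_1$ decreases in $\alpha$. Moreover, $\phi \geq -\nu\bar\alpha + \kappa(\sigma + \eta^2)$. Therefore
\begin{align*}
    M_1 & \leq c_1 \sigma (a - \sigma) + 2(\bar\alpha - a) - \nu a + \kappa(\sigma + \eta^2), \\
    M_2 & \leq 2\nu\bar\alpha + (c_1 \bar\alpha - 2\kappa)\sigma - 2\kappa\eta^2,
\end{align*}
where $\bar\alpha - a = \frac{m-1}{m} D$.

First, let $n \geq 5$. Then $\eta < \frac{6}{11}$, $\sigma \leq \eta^2 + 0.02 \leq 0.32$, and
\begin{gather*}
    \nu \leq \tfrac{2}{9}, \qquad c_1 \leq 2.5, \qquad c_2 \leq 0.8, \qquad \tfrac{3}{4} \leq \kappa \leq 1, \\
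    1 \leq a \leq \bar\alpha \leq \tfrac{3}{2}, \qquad h \geq \tfrac{5}{3}\eta, \qquad D \leq \tfrac{2}{3}\eta \left( 1 - \tfrac{11}{6}\eta \right).
\end{gather*}
It follows that
\begin{align*}
    M_1 & \leq 2.5 \cdot 0.32 \cdot 1.18 + 2D + 2\eta^2 + 0.02 \leq 0.97 + \tfrac{4}{3}\eta - \tfrac{4}{9}\eta^2, \\
    M_2 & \leq \tfrac{2}{3} + 2.25\sigma - 1.5\eta^2 \leq 0.72 + 0.75\eta^2 < 1.
\end{align*}
On the other hand, $\frac{\theta^2}{1-h} \geq \frac{(1-\eta)^2}{1 - 5\eta/3} \geq 1 - \frac{1}{3}\eta + \frac{4}{9}\eta^2$ gives
\[
    C \geq 0.976 \, (1.2 + 0.93\eta) \geq 1.17 + 0.9\eta.
\]
This exceeds both bounds, since $0.2 - \frac{13}{30}\eta + \frac{4}{9}\eta^2$ has no real zero.

Now let $n = 4$. Then $\eta < \frac{5}{7}$, $\sigma \leq \eta^2 + 0.025$, and
\begin{gather*}
    \nu = 0.4, \qquad c_1 = 3.6, \qquad c_2 = \tfrac{9}{8}, \qquad \kappa = \tfrac{16}{15}, \qquad \bar\alpha = \tfrac{4+\theta^2}{3}, \\
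    a = \eta^2 + \tfrac{5}{3}(1 - 0.4\eta)^2, \qquad D = \eta - 1.4\eta^2, \qquad 1-h = \tfrac{5-7\eta}{5-\eta}.
\end{gather*}
From $2a \geq \frac{50}{19} > \frac{21}{8}$, we obtain
\[
    \frac{C}{0.976} \geq \left( \frac{21}{8} \cdot \frac{5-\eta}{5-7\eta} - \frac{9}{8} \right) (1-\eta)^2
    = 1.5 + \eta \, (0.15 - 0.39\eta + 0.504\eta^2) + \frac{3.528\eta^4}{5-7\eta}.
\]
The quadratic factor in the middle term is positive. The last term is convex on $[0,\frac{5}{7})$, and at $\eta = \frac{5}{9}$ it has value at least $0.3$ and logarithmic derivative $13.5$. Hence it is at least $\max\{0, 4.05\eta - 1.95\}$, and
\begin{equation} \label{eq:C}
    C \geq \max\{1.46, \ 3.95\eta - 0.44\}.
\end{equation}

To bound $M_1$, note that $0 \leq a - 2\eta^2 \leq \frac{5-4\eta}{3}$, and that $\eta(1-0.4\eta)^2$ increases on $[0,\frac{5}{7}]$ up to $(\frac{5}{7})^3$. By concavity in $\sigma$,
\[
    3.6 \, \sigma(a - \sigma) \leq 3.6 \, \eta^2 (a - \eta^2) + 0.09 \, (a - 2\eta^2) \leq 2.19\eta + 0.15 - 0.12\eta.
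\]
The other terms in the bound on $M_1$ add up to at most
\[
    \tfrac{4}{3} D - 0.4 a + \tfrac{32}{15}\eta^2 + \tfrac{2}{75} = -0.64 + \tfrac{28}{15}\eta - 0.24\eta^2.
\]
Thus $M_1 \leq 3.94\eta - 0.49 < C$. Finally, $c_1 \bar\alpha \geq 2\kappa$ and $\theta\eta \leq \frac{1}{4}$ yield
\[
    M_2 \leq 1.14 + 0.3\theta^2 + 1.2\theta^2\eta^2 + 0.54\eta^2 \leq 1.44 - 0.3\eta + 0.54\eta^2.
\]
This is at most $1.44$ for $\eta \leq \frac{5}{9}$ and at most $1.51$ for $\frac{5}{9} \leq \eta < \frac{5}{7}$. In both ranges, \eqref{eq:C} shows $M_2 < C$.
\end{proof}

\end{document}
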